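# The optimal lower bound to the spectral threshold of thin infinite tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner, Freitas and Krejčiřík bounded the spectral threshold of a curved tube from below by that of a torus, and asked for the optimal bound for unbounded tubes. We answer this question for sufficiently thin, doubly infinite tubes of circular cross-section in every dimension $d\ge3$. Under a curvature bound, the exact minimum is attained by the helical tube whose successive turns touch. For arbitrary dimension, cross-section and admissible thickness, we improve the torus bound by a positive amount, uniformly over unbounded tubes. We also find the best constant comparing the threshold with the first eigenvalue of the cross-section.

## 1. Known and new results

Let $d\ge2$ and $m=d-1$. Let $\Gamma:I\to\mathbb R^d$ be a unit-speed curve with a locally Lipschitz orthonormal frame $T=\Gamma',N_1,\dots,N_m$ such that $T'=\kappa N_1$. Frenet frames are examples. Let $\omega\subset\mathbb R^m$ be bounded, open and connected, with first Dirichlet eigenvalue $\mu$, and put $a=\sup_\omega|u|$.

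The *tube* $\Omega$ is the image of $I\times\omega$ under $(s,u)\mapsto\Gamma(s)+\sum u_iN_i(s)$. As in [EFK], we always assume that this map is injective and that $a\|\kappa\|_\infty<1$. If $\omega$ is a ball centred at $0$, the frame is irrelevant and we allow any $C^{1,1}$ curve.

Write $\lambda(\Omega)$ for the bottom of the spectrum of the Laplacian, with Dirichlet conditions on the lateral boundary and Neumann conditions at the ends, if any. Put
$$\lambda_0(\kappa)=\min_{\psi\in H^1_0(\omega)\setminus\{0\}}\frac{\int_\omega|\nabla\psi|^2(1-\kappa u_1)\,du}{\int_\omega\psi^2(1-\kappa u_1)\,du}.$$

### Previous results

Improving on Ashbaugh and Exner [AE], Exner, Freitas and Krejčiřík [EFK] proved
$$\lambda(\Omega)\ge\min\{\lambda_0(\inf\kappa),\lambda_0(\sup\kappa)\}\ge c_{\rm EFK}:=\Big(\frac{|\mathbb S^{d-1}|}{2\pi d\,a|\omega|}\Big)^{2/d}j_{(d-2)/2,1}^2.\tag{1}$$
The first inequality is an equality for tori. They left open the question of an optimal lower bound for unbounded curved tubes.

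The method was later extended to Robin conditions [FK1] and to layers [FK2]. Stronger conclusions hold for mildly bent tubes that are also twisted [EKK]. I know of no improvement of (1) under its own hypotheses. The proof of (1) does not use injectivity, which is the source of the gain in Theorems A and B below.

### New results

For small $\theta$, let $p_\theta$ be the root of $\sin p+\theta^2p=0$ near $2\pi$. The equation
$$2-2\cos p_\theta+\theta^2p_\theta^2=4\varepsilon^2(1+\theta^2)^2\tag{2}$$
defines a smooth odd function $\theta(\varepsilon)=\varepsilon/\pi+O(\varepsilon^3)$. We call the helix with curvature $K$ and torsion $K\theta(aK)$ the *tight helix*: successive turns of its tube of radius $a$ touch.

Let $B$ be the unit ball of $\mathbb R^m$, let $\varphi$ be its normalised Dirichlet ground state, and put $\sigma=\int_Bu_1^2\varphi^2$. With $h=1-\varepsilon u_1$, define
$$\Lambda(\varepsilon)=\min_{\chi\in H_0^1(B)\setminus\{0\}}\frac{\int_B\big(h|\nabla\chi|^2+\varepsilon^2\theta(\varepsilon)^2h^{-1}|u_1\partial_2\chi-u_2\partial_1\chi|^2\big)}{\int_Bh\chi^2}.$$

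**Theorem A (optimal bound).** For each $d\ge3$ there is $\varepsilon_0>0$ with the following property. If $0<aK\le\varepsilon_0$, every circular tube of radius $a$ about a curve $\Gamma:\mathbb R\to\mathbb R^d$ with $|\Gamma''|\le K$ satisfies
$$\lambda(\Omega)\ge a^{-2}\Lambda(aK).$$
Equality holds for the tight helix. Moreover,
$$a^{-2}\Lambda(aK)-\lambda_0(K)=\frac{\sigma}{4\pi^2}\,a^4K^6\,\big(1+O(aK)\big).\tag{3}$$

No periodicity, asymptotic straightness or continuity of the curvature is assumed.

**Theorem B (all unbounded tubes).** Fix $d\ge2$, any $\omega$, and numbers $-1/a<\kappa_-\le\kappa_+<1/a$, not both zero. There is $\delta_0=\delta_0(\omega,\kappa_-,\kappa_+)>0$ such that every tube with $I$ unbounded and $\kappa_-\le\kappa\le\kappa_+$ satisfies
$$\lambda(\Omega)\ge\min\{\lambda_0(\kappa_-),\lambda_0(\kappa_+)\}+\delta_0.$$

Let $\mathfrak a(r_1,r_2)$ denote the first Dirichlet eigenvalue of the planar annulus with radii $r_1<r_2$.

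**Theorem C (best universal constant).** For any tube with $K=\|\kappa\|_\infty>0$, put $R=1/K-a$. Then
$$\lambda(\Omega)\ge\mathfrak a\big(R,R+\pi/\sqrt\mu\big)>(j_{0,1}/\pi)^2\mu.$$
In every dimension, $(j_{0,1}/\pi)^2\approx0.586$ is the best constant valid for all tubes.

For $d=2$, Theorem C is contained in [EFK]. For $d\ge3$, the ratio $c_{\rm EFK}/\mu$ can exceed $0.586$ for particular cross-sections (it is $0.607$ for a disc), but its infimum over cross-sections is zero.

The constants $\varepsilon_0$ and $\delta_0$ are not computed. The exact minimum over infinite tubes remains open for planar strips, thick tubes and non-circular cross-sections.

## 2. Geometric preliminaries

We use a parallel normal frame [Bi], so that $T'=\sum k_iM_i$ and $M_i'=-k_iT$. In the coordinates $\Gamma(s)+\sum u_iM_i(s)$, the cross-section at $s$ is $O(s)\omega$ with $O(s)$ orthogonal, and $k=\kappa Oe_1$. The quadratic form and the norm are
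$$Q[\Psi]=\iint\big(h^{-1}\Psi_s^2+h|\nabla_u\Psi|^2\big),\qquad\|\Psi\|^2=\iint h\Psi^2,\qquad h=1-k(s)\cdot u.$$
It suffices to consider real functions. For $\psi=h^{-1/2}\phi$ vanishing on the boundary of a cross-section,
$$\int h|\nabla\psi|^2du=\int\Big(|\nabla\phi|^2-\frac{|k|^2}{4h^2}\phi^2\Big)du.\tag{4}$$
In particular, $\lambda_0$ increases strictly on $(-1/a,0]$ and decreases strictly on $[0,1/a)$.

Put $\theta=\theta(\varepsilon)$ and $\ell=p_\theta/\sqrt{1+\theta^2}=2\pi+O(\varepsilon^2)$.

**Lemma 1.** Let $\varepsilon$ be small.

(i) The helix $\gamma_0$ with curvature $1$ and torsion $\theta$ satisfies $|\gamma_0(\ell)-\gamma_0(0)|=2\varepsilon$. Its open normal balls of radius $\varepsilon$ are pairwise disjoint.

(ii) If a unit-speed curve $\gamma:\mathbb R\to\mathbb R^d$ with $|\ddot\gamma|\le1$ has pairwise disjoint open normal balls of radius $\varepsilon$, then $|\gamma(t+\ell)-\gamma(t)|\ge2\varepsilon$ for all $t$.

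*Proof.* (i) With $p=t\sqrt{1+\theta^2}$,
$$|\gamma_0(t)-\gamma_0(0)|^2=(2-2\cos p+\theta^2p^2)/(1+\theta^2)^2.$$
For small $\theta$, the minimum over $p\ge\pi$ is attained at $p_\theta$, and equals $4\varepsilon^2$ by (2). For $0\le p\le\pi$ the chord length is comparable to $t$.

So if the normal balls at $t\ne t'$ share a point $x$, then $|t-t'|=O(\varepsilon)$. But then $|x-\gamma_0|^2$ is strictly convex between $t$ and $t'$, and cannot be stationary at both.

(ii) Otherwise the midpoint $x$ of the chord is at distance less than $\varepsilon$ from both endpoints. Chords over arcs of length $1$ have length at least $1/2$. Hence $|x-\gamma|$ has an interior minimum smaller than $\varepsilon$ in each of the disjoint intervals $(t-1,t+1)$ and $(t+\ell-1,t+\ell+1)$. Thus $x$ lies in two normal balls, a contradiction. ∎

## 3. Reduction to one dimension

In Sections 3–5 we prove Theorem A. We first bound $Q-\Lambda\|\cdot\|^2$ slice by slice, in a way that is exact for the tight helix. The resulting potential contains a term linear in the excess torsion. Section 4 controls an average of this term using injectivity, and Section 5 absorbs the errors.

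Scale so that $a=1$ and $K=\varepsilon$. Write
$$k=\varepsilon n,\quad |n|\le1,\qquad\tau=\varepsilon\theta\asymp\varepsilon^2.$$
Throughout, $\varepsilon$ is small. Constants in $\lesssim$ and $O(\cdot)$ are independent of $\varepsilon$ and of the curve.

For the tight helix, $n(s)=e^{sJ_0}e_1$, where $J_0=\tau(e_2e_1^{\mathsf T}-e_1e_2^{\mathsf T})$. If $\chi>0$ is the minimiser defining $\Lambda=\Lambda(\varepsilon)$, then
$$\Psi_0(s,u)=\chi(e^{-sJ_0}u)$$
solves $-\Delta\Psi_0=\Lambda\Psi_0$ in the helical tube. Cutting it off on long intervals shows that this tube has threshold at most $\Lambda$. The main task is therefore to prove $Q\ge\Lambda\|\cdot\|^2$ for every admissible curve.

### 3.1 Measuring the deviation from the helix

Let $P$ be the bounded solution on $\mathbb R$ of $(1-\tau^2)P-P''=n$. Then $|P|,|P'|\le2$. Define
$$Z=P''+\tau^2P=P-n,\qquad W=1-|P|^2,\qquad q=|P'|-\tau,$$
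$$\nu=1-|n|^2\ge0,\qquad\zeta=|Z|^2,\qquad v=|P'|^2-\tau^2=q^2+2\tau q,$$
$$D=\nu+\zeta+q^2,\qquad\bar D=e^{-|\cdot|/2}*D.$$
These functions are uniformly bounded, and they vanish for the tight helix.

Since $2P\cdot Z=\nu-W+\zeta$, differentiating $W$ twice gives
$$(1-2\tau^2)W-W''=\nu+\zeta+2v.\tag{5}$$
Let $G$ be the Green function of the operator on the left. Then, using Cauchy–Schwarz for the second estimate,
$$W=4\tau\,G*q+O(\bar D),\qquad|W|+|W'|\lesssim\bar D+\tau\bar D^{1/2}\lesssim\bar D^{1/2}.\tag{6}$$

### 3.2 A multiplier that is exact on the helix

**Lemma 2.** There is a function $\mathcal A(\varepsilon;X,Y;u)$, smooth for small $|\varepsilon|$, $|X|,|Y|<5$ and $u\in\bar B$, such that:

(a) $\mathcal A$ is odd in $Y$ and invariant under the simultaneous action of $O(m)$ on $X,Y,u$;

(b) $\mathcal A=\frac\varepsilon2Y\cdot u+\varepsilon^2\mathcal B$, where $\mathcal B$ is smooth and $\int_B\mathcal B\varphi^2du=0$;

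(c) for the tight helix, $\mathcal A(\varepsilon;P,P';u)=\partial_s\Psi_0/(h\Psi_0)$.

*Proof.* For a skew matrix $J$ and $h=1-\varepsilon X\cdot u$, let $\chi$ be the positive normalised Dirichlet ground state of
$$\int_B\big(h|\nabla\chi|^2+h^{-1}|Ju\cdot\nabla\chi|^2\big)\quad\text{in }L^2(B,h\,du).$$
By simplicity and elliptic regularity, $\chi$ is smooth in $(\varepsilon,X,J,u)$ up to $\partial B$. It vanishes there to exactly first order by Hopf's lemma, and $Ju$ is tangent to $\partial B$. Hence
$$A^\sharp=-\frac{Ju\cdot\nabla\chi}{h\chi}$$
is smooth up to $\partial B$. At $\varepsilon=0$ we have $\chi=\varphi$ and $A^\sharp=0$. We can therefore write $A^\sharp=\varepsilon A_1(X,J;u)+\varepsilon^2A_2(\varepsilon,X,J;u)$ with smooth $A_1,A_2$.

The derivative $\chi_1=\partial_\varepsilon\chi|_{\varepsilon=0}$ solves
$$\big(-\Delta-(Ju\cdot\nabla)^2-\mu\big)\chi_1=-X\cdot\nabla\varphi.$$
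For $(X,J)=(e_1,J_0)$, separation of variables gives $\chi_1=u_1r_\tau\varphi$, with $r_\tau$ radial and smooth in $(\tau,u)$. Direct substitution gives $r_0=1/2$. Thus $A_1(e_1,J_0;u)=\tau u_2r_\tau$. Set
$$\mathcal A=\varepsilon r_\tau\,Y\cdot u+\varepsilon^2A_2(\varepsilon,X,YX^{\mathsf T}-XY^{\mathsf T};u).$$
Properties (a) and (c) follow from the construction.

For (b), let $J=YX^{\mathsf T}-XY^{\mathsf T}$. If $J=0$, then $A^\sharp=0$. Otherwise, the reflection along the component of $Y$ orthogonal to $X$ fixes $X$ and reverses $J$. So $A^\sharp$ is odd under this reflection for every $\varepsilon$, and therefore so is $A_2$. This gives (b). ∎

### 3.3 The slice eigenvalue

For now, regard $X,Y,Z\in\mathbb R^m$ and $\beta\in\mathbb R$ as independent bounded variables. Put
$$n=X-Z,\qquad h=1-\varepsilon n\cdot u,\qquad\mathcal A'=Y\cdot\partial_X\mathcal A+(Z-\tau^2X)\cdot\partial_Y\mathcal A.$$
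Let $\mathcal E(\varepsilon;X,Y,Z,\beta)$ be the lowest Dirichlet eigenvalue, in the unweighted space $L^2(B)$, of the form
$$\int_B\Big(h|\nabla\psi|^2-\big[\Lambda h+h(\mathcal A+\varepsilon\beta)^2+\mathcal A'\big]\psi^2\Big)du.$$

Given a bounded Lipschitz function $\beta(s)$, put $A=\mathcal A(\varepsilon;P,P';u)+\varepsilon\beta$. We use the classical completion of the square
$$h^{-1}\Psi_s^2\ge2A\Psi\Psi_s-hA^2\Psi^2$$
and integrate by parts in $s$. For $\Psi\in C_c^\infty(\mathbb R\times B)$ this gives
$$Q[\Psi]-\Lambda\|\Psi\|^2\ge\int_{\mathbb R}\big[\mathcal E(\varepsilon;P,P',Z,\beta)-\varepsilon\beta'\big]\int_B\Psi^2\,du\,ds.\tag{7}$$

**Lemma 3.** Fix $\beta_0$. There are a constant $C_1$ and numbers $c_1,c_2=\sigma/4+O(\varepsilon)$, independent of the curve, such that for small $\varepsilon$ and $|\beta|\le\beta_0$,
$$\mathcal E(\varepsilon;P,P',Z,\beta)\ge U-2\varepsilon^2\beta^2,$$
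where
$$U=\varepsilon^2\Big(\frac\sigma8D+2c_1\tau q+c_2W''\Big)-C_1\varepsilon^3\bar D.$$

*Proof.* The function $\mathcal E$ is smooth. By Lemma 2(a), it is invariant under $O(m)$ and under $(Y,\beta)\mapsto(-Y,-\beta)$.

It vanishes at the helix point $(X,Y,Z,\beta)=(e_1,\tau e_2,0,0)$. Indeed, Lemma 2(c) gives $\partial_s(h^{-1}\partial_s\Psi_0)=(\mathcal A'+h\mathcal A^2)\Psi_0$, so $\Psi_0(0,\cdot)$ is a positive zero mode of the slice form.

*Expansion in $\varepsilon$.* By (4), $\Lambda=\mu-\varepsilon^2/4+O(\varepsilon^3)$. The substitution $\psi=h^{-1/2}\phi$ turns the slice form into that of
$$-\Delta-\mu-\frac\varepsilon2Z\cdot u+\varepsilon^2\Big[\frac{1-|n|^2}4-\Big(\frac{Y\cdot u}2+\beta\Big)^2-\frac{(Z\cdot u)(n\cdot u)}2-\mathcal B'\Big]+O(\varepsilon^3).$$
Here $\mathcal B'$ is defined like $\mathcal A'$, and has mean zero against $\varphi^2$ by Lemma 2(b). The first-order eigenvalue correction vanishes, so the weight $h^{-1}$ in the norm affects only terms of order $\varepsilon^3$. Second-order perturbation theory yields
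$$\mathcal E=\varepsilon^2\Big[\frac{1-|n|^2}4-\frac\sigma4|Y|^2-\beta^2-\frac\sigma2Z\cdot n-c_*|Z|^2\Big]+O(\varepsilon^3),$$
where $c_*=\frac14\langle u_1\varphi,(-\Delta-\mu)^{-1}u_1\varphi\rangle$. On functions of angular momentum one, the centrifugal term gives $-\Delta-\mu\ge m-1\ge1$. Hence $c_*\le\sigma/4$.

Write $W=1-|X|^2$, $v=|Y|^2-\tau^2$, $\zeta=|Z|^2$ and $\nu=1-|n|^2$. Since $-2Z\cdot n=W-\nu+\zeta$,
$$\mathcal E=\varepsilon^2\Big[\frac{1-\sigma}4\nu+\Big(\frac\sigma4-c_*\Big)\zeta+\frac\sigma4(W-v)-\beta^2\Big]+\varepsilon^3\mathcal R.\tag{8}$$
The remainder $\mathcal R$ is smooth, has the symmetries of $\mathcal E$, and vanishes at the helix point.

*The remainder.* Schwarz's theorem [S] states that a smooth invariant of a compact linear group is a smooth function of generators of its polynomial invariants. For $O(m)$ acting on $(X,Y,Z)$, the six scalar products are such generators. After an invariant cutoff, $\mathcal R$ is therefore a smooth function of $\varepsilon$ and the seven variables
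$$W,\quad v,\quad\nu,\quad\zeta,\quad X\cdot Y,\quad Y\cdot Z,\quad\beta.$$
All seven vanish at the helix point. By the remaining symmetry, we may take this function to be jointly even in the last three.

Along the curve we have $X\cdot Y=-W'/2$, $|Y\cdot Z|^2\lesssim\zeta$, $v^2\lesssim q^2$ and $\nu,\zeta\ge0$. Taylor's formula and (6) give
$$\mathcal R=r_1W+r_2v+O(D+\bar D+\beta^2),$$
with bounded coefficients $r_1,r_2$ depending only on $\varepsilon$.

Insert this into (8) and eliminate the terms linear in $W$ by (5). We obtain
$$\varepsilon^{-2}\mathcal E=\frac\nu4+\Big(\frac\sigma2-c_*\Big)\zeta+c_1v+c_2W''-\beta^2+O\big(\varepsilon(D+\bar D+\beta^2)\big).$$
The lemma follows from $v=q^2+2\tau q$, $c_*\le\sigma/4$ and $\sigma<1$. ∎

## 4. The constraint imposed by injectivity

Put $L=\ell/\varepsilon$ and
$$\Theta(r)=e^{-\operatorname{dist}(r,[0,L])/2},\qquad\delta(s)=\varepsilon\int\Theta(r)D(s+r)\,dr.$$

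**Lemma 4.** There is a kernel $\mathcal K$, independent of the curve, with $\int\mathcal K=1$ and $|\mathcal K|\lesssim\varepsilon\Theta$, that has the following property. For every $\eta>0$, all $\varepsilon\le\varepsilon(\eta,d)$ and all $s$,
$$\tau\int\mathcal K(r)\,q(s+r)\,dr\ge-\eta\,\delta(s).\tag{9}$$

*Proof.* Take $s=0$ and write $\delta=\delta(0)$. The kernel is constructed in Step 3 and does not depend on $\eta$.

By Cauchy–Schwarz, the left side of (9) is $O(\varepsilon^2\sqrt\delta)$. So (9) holds if $\delta\ge C_\eta\varepsilon^4$ with $C_\eta$ large enough. Assume from now on that $\delta\le C_\eta\varepsilon^4$, and allow error constants to depend on $\eta$.

We work on $0\le s\le L$ and also use the variable $t=\varepsilon s\in[0,\ell]$. Primes denote $d/ds$ and dots denote $d/dt$. By the definition of $\delta$ and by (6),
$$\int_0^\ell(D+\bar D)\,dt\lesssim\delta,\qquad\bar D\le\delta/\varepsilon\lesssim\varepsilon^3,\qquad|W|\lesssim\varepsilon^3.$$

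**Step 1: an adapted frame.** Put $\rho=|P|=1+O(\varepsilon^3)$ and $N=P/\rho$. Choose an orthonormal basis $E_1,\dots,E_{m-1}$ of $N^\perp$ with each $E_i'$ parallel to $N$. Set
$$n_1=n\cdot N,\qquad w_i=n\cdot E_i,\qquad y_i=\dot N\cdot E_i,\qquad z=\varepsilon\rho^2y.$$
Identify $N$ and the $E_i$ with normal vectors through the parallel frame. The rescaled curve $\gamma(t)=\varepsilon\Gamma(t/\varepsilon)$ then satisfies
$$\dot\gamma=T,\quad\dot T=n_1N+\sum w_iE_i,\quad\dot N=-n_1T+\sum y_iE_i,\quad\dot E_i=-w_iT-y_iN.\tag{10}$$

Since $w_i=-Z\cdot E_i=-P''\cdot E_i$, we have $|w|^2\le\zeta$ and $w=-z'/\rho$.

Also $0\le1-n_1\lesssim D$. Indeed, if $n_1\ge0$, then $1-n_1\le1-n_1^2=\nu+|w|^2$. If $n_1<0$, then $\zeta\ge\rho^2$.

Next, $|P'|^2=\rho'^2+\varepsilon^2\rho^2|y|^2$, so
$$0\le|P'|-\varepsilon\rho|y|\le\min\{|\rho'|,\ \rho'^2/|P'|\}\lesssim D+\bar D.$$
To check the last inequality, recall from (6) that $|\rho'|\lesssim\bar D+\tau\bar D^{1/2}$. If $|P'|\ge\tau/2$, use the second entry of the minimum and $\bar D\lesssim\tau$. Otherwise $\tau\le2|q|$, and the first entry suffices.

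Thus $\varepsilon\rho|y|=\tau+q+O(D+\bar D)$. Expanding $\rho=\sqrt{1-W}$ and using (6), we find
$$\begin{aligned}\varepsilon|y|-\tau&=q+2\tau^2G*q+O(D+\bar D),\\ |z|-\tau&=q-2\tau^2G*q+O(D+\bar D),\\ w&=-z'+O(D+\bar D).\end{aligned}\tag{11}$$
In particular,
$$\int_0^\ell\big(\varepsilon^2(|y|-\theta)^2+(|z|-\tau)^2+|w|^2+|z'|^2\big)dt\lesssim\delta.\tag{12}$$
Hence $x=(y,w)$ has norm $O(\varepsilon)$ in $L^1(0,\ell)$.

**Step 2: linearising the chord.** For arbitrary $L^1$ data $\xi=(\xi_y,\xi_w)$, solve (10) with $(y,w)=\xi$ and $n_1=1$. Let $\Phi(\xi)$ be the chord $\gamma(\ell)-\gamma(0)$, expressed in the initial frame. The Picard series shows that $\Phi$ is smooth on $L^1$, with derivatives bounded on bounded sets. Replacing the true $n_1$ by $1$ changes the chord by $O(\delta)$. So Lemma 1(ii) gives
$$|\Phi(x)|\ge2\varepsilon-O(\delta).$$

Split $\Phi=(\Phi_\parallel,\Phi_\perp)$ into its $(T,N)$ components and its $E$ components. By reflection symmetry, $\Phi_\parallel$ is even and $\Phi_\perp$ is odd. At $\xi=0$ the curve is a unit circle, so $\Phi_\parallel(0)=O(\varepsilon^2)$. The derivative of $\Phi_\perp$ at $0$ is
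$$\mathcal L\xi=\int_0^\ell\big[(1-\cos(\ell-t))\,\xi_y+\sin(\ell-t)\,\xi_w\big]dt.$$
For $\|\xi\|_1\lesssim\varepsilon$ and $i=0,1,2$, parity now gives
$$d^i\Phi_\parallel=O(\varepsilon^{2-i}),\qquad d^i(\Phi_\perp-\mathcal L)=O(\varepsilon^{3-i}).\tag{13}$$

In particular, $|\Phi_\perp(x)|\ge2\varepsilon-O(\varepsilon^3)$. Define
$$b=\frac{\Phi_\perp(x)}{|\Phi_\perp(x)|},\qquad x_0=(\theta b,0),\qquad H=\big(|\Phi_\parallel|^2+(b\cdot\Phi_\perp)^2\big)^{1/2}.$$
The data $x_0$ describe a tight helix $\gamma_0$. So $H(x_0)=2\varepsilon$, while $H(x)=|\Phi(x)|$.

On the segment $[x_0,x]$, the function $b\cdot\Phi_\perp$ is affine up to $O(\varepsilon^3)$, and hence comparable to $\varepsilon$. By (13), the $i$-th derivative of
$$H-b\cdot\Phi_\perp=\frac{|\Phi_\parallel|^2}{H+b\cdot\Phi_\perp}$$
is $O(\varepsilon^{3-i})$ there. Thus $dH=b\cdot\mathcal L+O(\varepsilon^2)$ and $d^2H=O(\varepsilon)$ on the segment. Taylor's formula gives
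$$dH(x_0)(x-x_0)\ge-C\delta-C\varepsilon\|x-x_0\|_1^2.\tag{14}$$

A variation of the data at $t$ rotates the rest of the curve about $\gamma_0(t)$. Variations orthogonal to $b$ move the endpoint orthogonally to the three-dimensional space containing the helix, so they do not contribute to $dH(x_0)$. Therefore
$$dH(x_0)\xi=\int_0^\ell(\alpha_1\,b\cdot\xi_y+\alpha_2\,b\cdot\xi_w)\,dt,$$
$$\alpha_i(t)=\frac{\gamma_0(\ell)-\gamma_0(0)}{2\varepsilon}\cdot S_i(t)\big(\gamma_0(\ell)-\gamma_0(t)\big).$$
Here $S_1(t)$ and $S_2(t)$ are the skew matrices generating the rotations of the normal and of the tangent, respectively, towards the binormal of $\gamma_0$.

The functions $\alpha_i$ depend only on $\varepsilon$ and are bounded in $C^1$. They vanish at $t=\ell$ and, by skewness, at $t=0$. The estimate for $dH$ gives $\alpha_1=1-\cos t+O(\varepsilon^2)$.

**Step 3: the kernel.** Let $g=|y|-b\cdot y\ge0$. Then
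$$|y-\theta b|^2=(|y|-\theta)^2+2\theta g,\qquad b\cdot z=|z|-\varepsilon\rho^2g.$$
By (12), $\|x-x_0\|_1^2\lesssim\delta/\varepsilon^2+\varepsilon\int g\,dt$.

Insert (11) into (14). In the $\alpha_2$ term, write $b\cdot z'=\varepsilon\frac d{dt}(b\cdot z-\tau)$ and integrate by parts; there are no boundary terms. The result is
$$\varepsilon^{-1}\mathcal I\ge\int_0^\ell(1-\cos t-C\varepsilon^2)\,g\,dt-C\delta/\varepsilon,\tag{15}$$
where
$$\mathcal I=\int_0^\ell\big[\alpha_1(q+2\tau^2G*q)+\varepsilon^2\dot\alpha_2(q-2\tau^2G*q)\big]dt.$$
We can write $\mathcal I=\int\mathcal K_0(s)q(s)\,ds$, where $\mathcal K_0$ depends only on $\varepsilon$, $|\mathcal K_0|\lesssim\varepsilon\Theta$, and $\int\mathcal K_0=2\pi+O(\varepsilon^2)$. Define $\mathcal K=\mathcal K_0/\int\mathcal K_0$.

It remains to control the weight in (15), which is negative near the endpoints. Every $V\in H^1(0,\ell)$ satisfies
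$$\varepsilon\int|V|^2\lesssim\int(1-\cos t)|V|^2+\varepsilon^2\int|\dot V|^2.\tag{16}$$
Indeed, $1-\cos t\gtrsim\varepsilon$ at distance at least $\sqrt\varepsilon$ from the endpoints. Near $0$ we use
$$\int_0^{\sqrt\varepsilon}|V|^2\le2\int_{\sqrt\varepsilon}^{2\sqrt\varepsilon}|V|^2+2\varepsilon\int|\dot V|^2,$$
and we argue in the same way near $\ell$.

Apply (16) to $V=(z-\tau b)/\varepsilon$, for which
$$|V|^2=2\theta\rho^2g+\varepsilon^{-2}(|z|-\tau)^2,\qquad\dot V=\varepsilon^{-2}z'.$$
Together with (12), this gives
$$\varepsilon^2\int g\lesssim\varepsilon\int(1-\cos t)\,g+\delta/\varepsilon^2.$$
For small $\varepsilon$, (15) therefore implies $\mathcal I\ge-C\delta/\varepsilon$. Hence $\tau\int\mathcal Kq\ge-C\varepsilon\delta\ge-\eta\delta$. ∎

## 5. Proof of Theorem A

The potential of Lemma 3 satisfies $|U|\le C_0\varepsilon^2$ with $C_0$ independent of $\beta_0$, provided $\varepsilon$ is small in terms of $\beta_0$. Fix $\beta_0=\sqrt{C_0}$.

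We use the following elementary fact twice:

> If $f>0$ on $\mathbb R$ and $|f''|\le c^2f$, then $|f'|\le cf$.

Otherwise the Riccati equation for $f'/f$ would force blow-up in finite time in one of the two directions.

**Claim.** For small $\varepsilon$, $-d^2/ds^2+2U\ge0$ in $L^2(\mathbb R)$.

Suppose not. Replace $U$ by the larger value $C_0\varepsilon^2$ outside a sufficiently long interval. The resulting operator has positive essential spectrum and a negative lowest eigenvalue of size $O(\varepsilon^2)$. Its ground state $f>0$ satisfies
$$\int(f'^2+2Uf^2)<0,\qquad|f'|\le C\varepsilon f.$$
In particular, $f(s+r)\le e^{C\varepsilon|r|}f(s)$.

Put $\mathcal N=\int Df^2$. The last inequality and (6) give
$$\int\bar Df^2+\int\delta f^2\lesssim\mathcal N,\qquad\Big|\int W''f^2\Big|=2\Big|\int W'ff'\Big|\lesssim\sqrt{\mathcal N}\,\|f'\|_2.$$
Writing a difference of values of $f^2$ as an integral of $2ff'$, we also get
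$$\Big|\int q(s)\big(f(s-r)^2-f(s)^2\big)ds\Big|\le2|r|e^{C\varepsilon|r|}\sqrt{\mathcal N}\,\|f'\|_2.$$

Multiply (9) by $f(s)^2$ and integrate. Since $\int\mathcal K=1$ and $\int|\mathcal K(r)|\,|r|\,e^{C\varepsilon|r|}dr\lesssim1/\varepsilon$, we obtain
$$\tau\int qf^2\ge-C\eta\mathcal N-C\varepsilon\sqrt{\mathcal N}\,\|f'\|_2.$$
Altogether, with $C$ independent of $\eta$,
$$\int(f'^2+2Uf^2)\ge\|f'\|_2^2+\varepsilon^2\Big(\frac\sigma4-C\eta-C\varepsilon\Big)\mathcal N-C\varepsilon^2\sqrt{\mathcal N}\,\|f'\|_2.$$
Choose first $\eta$ and then $\varepsilon_0$ small. The right side is then nonnegative, which is a contradiction. This proves the claim.

By the claim and Sturm's theory, $f''=2Uf$ has a positive solution on $\mathbb R$. Put $\beta=f'/(2\varepsilon f)$. Then $|\beta|\le\beta_0$ and
$$\varepsilon\beta'+2\varepsilon^2\beta^2=U,$$
so $\beta$ is Lipschitz. Lemma 3 and (7) give $Q\ge\Lambda\|\cdot\|^2$.

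The tight helix is admissible by Lemma 1(i), and its threshold is at most $\Lambda$. It therefore attains the bound.

Finally we prove (3). In the definition of $\Lambda$, let the coefficient $\varepsilon^2\theta^2$ vary from $0$ to its actual value $\tau^2$. At $0$ the eigenvalue is $\lambda_0(\varepsilon)$. Throughout this range, the normalised ground state is $\chi=\varphi(1+\varepsilon u_1/2)+O(\varepsilon^2)$ in $C^1(\bar B)$, as in Lemma 2. The derivative of the eigenvalue with respect to the coefficient is
$$\int_Bh^{-1}|u_1\partial_2\chi-u_2\partial_1\chi|^2=\frac{\sigma\varepsilon^2}4+O(\varepsilon^3).$$
Since $\tau^2=\pi^{-2}\varepsilon^4(1+O(\varepsilon^2))$, integration and rescaling give (3). ∎

## 6. Proof of Theorem B

Let $\lambda_*=\min\lambda_0(\kappa_\pm)$ and $S=\{\kappa\in[\kappa_-,\kappa_+]:\lambda_0(\kappa)=\lambda_*\}$. By strict monotonicity, $S\subset\{\kappa_-,\kappa_+\}\setminus\{0\}$. Put $L=4\pi/\min_S|\kappa|$. An unbounded interval can be cut into intervals of length $L$, so it suffices to prove a uniform gap for tubes over $(0,L)$ with free ends.

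Suppose there is no such gap. Then there are such tubes and normalised functions $\Psi_n\ge0$ with $Q[\Psi_n]\to\lambda_*$. Use parallel coordinates and extend $\Psi_n$ by zero to $(0,L)\times\{|u|<a\}$. The slice energies
$$\int h_n\big(|\nabla_u\Psi_n|^2-\lambda_*\Psi_n^2\big)du$$
are nonnegative. Hence they tend to zero in $L^1(0,L)$, and $\partial_s\Psi_n\to0$ in $L^2$.

By Rellich's theorem, a subsequence of $\Psi_n$ converges in $L^2$ to a nonzero function $\psi(u)\ge0$ independent of $s$. Passing to a further subsequence, for almost every $s$ we have $\Psi_n(s,\cdot)\to\psi$ in $L^2$ and the slice energy tends to zero.

**The curvature vectors converge to a constant.** Fix such an $s$, and let $(\kappa,O)$ be a limit point of $(\kappa_n(s),O_n(s))$. The functions $\Psi_n(s,O_n(s)\,\cdot)$ are bounded in $H_0^1(\omega)$. By lower semicontinuity, $\kappa\in S$ and $\psi(O\,\cdot)$ is a minimiser for $\lambda_0(\kappa)$. Thus $\{\psi>0\}=O\omega$ up to a null set and, with $k=\kappa Oe_1$,
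$$-\Delta\psi+\frac{k\cdot\nabla\psi}{1-k\cdot u}=\lambda_*\psi\quad\text{in }O\omega.$$

Suppose $k'$ arises in the same way, possibly from another $s$. Subtracting the two equations gives $V\cdot\nabla\psi=0$ almost everywhere in $\mathbb R^m$, where
$$V(u)=(1-k'\cdot u)\,k-(1-k\cdot u)\,k'.$$
This field is affine and divergence free. Multiplying by $u_i\psi$ and integrating gives $\int V\psi^2=0$. So $V(\bar u)=0$ at the barycentre $\bar u$ of $\psi^2$.

Taking the scalar product with $\bar u$ gives $k\cdot\bar u=k'\cdot\bar u$. This number is less than $1$, so $V(\bar u)=0$ forces $k=k'$. Therefore $k_n(s)$ converges almost everywhere to a constant vector $k$, and $|k|L\ge4\pi$.

**The limit covers a torus twice.** After rigid motions, the parallel coordinate maps $F_n$ converge uniformly to the coordinate map $F$ of a circle of curvature $|k|$.

Choose a compact set $\omega'\subset\{\psi>0\}$ of positive measure. Put $\Sigma=[0,L]\times\omega'$ and $\Sigma_n=\{(s,u)\in\Sigma:0<s<L,\ u\in O_n(s)\omega\}$. Since $\Psi_n=0$ almost everywhere on $\Sigma\setminus\Sigma_n$ and $\Psi_n\to\psi$, we have $|\Sigma\setminus\Sigma_n|\to0$. By injectivity,
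$$|F_n(\Sigma)|\ge\int_{\Sigma_n}h_n\longrightarrow L\int_{\omega'}(1-k\cdot u)\,du.$$
On the other hand, $F_n(\Sigma)$ lies in shrinking neighbourhoods of the compact set $F(\Sigma)$, and $F$ has period $2\pi/|k|$ in $s$. So
$$\limsup|F_n(\Sigma)|\le|F(\Sigma)|\le\frac{2\pi}{|k|}\int_{\omega'}(1-k\cdot u)\,du.$$
This contradicts $|k|L\ge4\pi$. ∎

## 7. Proof of Theorem C

The following lemma compares a cross-section with the slab having the same first eigenvalue. Its single-crossing step is in the spirit of Chiti's comparison theorem [C].

**Lemma 5.** Let $\omega\subset\{(x,x')\in\mathbb R\times\mathbb R^{m-1}:x>R\}$ be a bounded domain with first Dirichlet eigenvalue $\pi^2/b^2$. Let $V(x)$ be smooth, bounded and nondecreasing on $[R,\infty)$. Then the first Dirichlet eigenvalue of $-\Delta+V$ on $\omega$ is at least that of $-d^2/dx^2+V$ on $(R,R+b)$.

*Proof.* For $0\le t\le1$, let $E(t)$ be the first eigenvalue of $-\Delta+tV$ on $\omega$, with normalised ground state $\phi$. Let $e(t,c)$ be the first eigenvalue of $-d^2/dx^2+tV$ on $(R,R+c)$.

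We have $\partial_ce<0$, and $e\to\infty$ as $c\to0$. Also $e(t,c)\le E(t)$ for large $c$, because $\omega$ then lies in the slab $R<x<R+c$. So $e(t,c(t))=E(t)$ defines a $C^1$ function $c(t)$ with $c(0)=b$.

Fix $t$. Let $y\ge0$ be the normalised ground state on $(R,R+c(t))$, extended by zero. Put $f(x)=\|\phi(x,\cdot)\|_2$. Then $f\in H^1(\mathbb R)$, $f(R)=0$ and $|f'|\le\|\partial_x\phi(x,\cdot)\|_2$.

Test the equation for $\phi$ with $\eta\phi/\sqrt{f^2+\epsilon}$, where $\eta(x)\ge0$ is Lipschitz. By the bound on $f'$, the gradient terms containing undifferentiated $\eta$ have a nonnegative sum. Dropping them and letting $\epsilon\to0$ gives
$$\int\big(f'\eta'+(tV-E)f\eta\big)\,dx\le0.$$
Take $\eta=\vartheta y$, where $\vartheta(x)=\int_x^\infty\xi$ and $0\le\xi\in C_c^\infty(R,R+c(t))$. Subtract the equation for $y$ tested with $\vartheta f$. This leaves
$$\int\xi\,(f'y-fy')\ge0.$$
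Hence $f/y$ is nondecreasing on $(R,R+c(t))$. So there is $x_0$ such that $f\le y$ to its left and $f\ge y$ to its right. Both functions are normalised, so the Hellmann–Feynman formula gives
$$E'(t)-\partial_te=\int\big(V-V(x_0)\big)(f^2-y^2)\,dx\ge0.$$
Thus $c'\le0$, and $E(1)=e(1,c(1))\ge e(1,b)$. ∎

**The bounds.** Let $0<|\kappa|\le K$ and $b=\pi/\sqrt\mu$. The Euclidean coordinate $x=(1-\kappa u_1)/|\kappa|$ exceeds $R$ on $\omega$. By (4), $\lambda_0(\kappa)$ is the first eigenvalue of $-\Delta-1/(4x^2)$ on $\omega$. The first eigenvalue of $-d^2/dx^2-1/(4x^2)$ on $(R,R+b)$ is $\mathfrak a(R,R+b)$. Lemma 5 therefore gives
$$\lambda_0(\kappa)\ge\mathfrak a(R,R+b).$$
This also holds for $\lambda_0(0)=\mu$. The first inequality of Theorem C now follows from the first inequality in (1).

By the one-dimensional description, $\mathfrak a(r,r+b)$ is strictly increasing in $r$. By inclusion of the annulus in a disc, it is at least $j_{0,1}^2/(r+b)^2$. Letting $r\downarrow0$ gives $\mathfrak a(R,R+b)>j_{0,1}^2/b^2$, which is the second inequality.

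**Sharpness.** A tube over a circular arc, with $N_2,\dots,N_m$ constant, has threshold exactly $\lambda_0(\kappa)$. For $d=2$, take $\omega=(-a,a)$ and let $\kappa\uparrow1/a$.

For $d\ge3$, fix $R,b>0$ and take
$$\omega=\{a-b<|u|<a\},\qquad\kappa=\frac1{a+R}.$$
This cross-section is connected and has its centre of mass at the origin, as required in [EFK]. As $a\to\infty$, we have $\mu\to\pi^2/b^2$. In the coordinates $(x,u_2,\dots,u_m)$, every compact subset of the slab $R<x<R+b$ eventually lies in $\omega$. Hence
$$\limsup_{a\to\infty}\lambda_0(\kappa)\le\mathfrak a(R,R+b).$$
Finally, $\mathfrak a(R,R+b)\to j_{0,1}^2/b^2$ as $R\downarrow0$, because points have zero capacity in the plane. So the constant $(j_{0,1}/\pi)^2$ cannot be increased. ∎
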